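\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\d{\delta}\def\e{\varepsilon}\def\L{\Lambda}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cI{\mathcal I}\def\cL{\mathcal L}\def\cV{\mathcal V}
\def\R{\mathbb R}\def\one{\mathbf 1}
\def\dd{\,\mathrm d}\def\ddt{\frac{\mathrm d}{\mathrm dt}}

\begin{document}

\title{On the rate of alignment in Cucker-Smale systems with degenerate communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Cucker-Smale flocks on $\R^d$ whose kernel has a fat tail but may vanish at close range. Dietert and Shvydkoy proved that such flocks align in the mean, at a rate that deteriorates to logarithmic as the tail thins. We prove alignment in the supremum norm. Under a mild regularity condition on the tail, the rate is $t^{-2/3}$ for every bounded kernel, and $t^{-1+\e}$ for smooth kernels that are suitably flat at their zeros. These rates do not depend on the number of agents, and they hold for the Euler alignment system. A fixed number of agents forms a bounded flock and aligns at the optimal rate $t^{-1}$. The loss of $\e$ cannot be removed: for $d\geq3$ we construct a smooth radial kernel for which neither the rate $t^{-1}$ nor the bound on the diameter is uniform in the number of agents. For singular kernels there need be no uniform rate at all.
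\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the speed at which velocities align in the Cucker-Smale system
\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(|x_i-x_j|)(v_j-v_i),\qquad (x_i,v_i)\in\R^d\times\R^d,
\end{equation}
and in its hydrodynamic version, the Euler alignment system
\begin{equation}\label{e:EA}
\partial_t\rho+\nabla\cdot(\rho v)=0,\qquad \partial_tv+v\cdot\nabla v=\int_{\R^d}\phi(|x-y|)(v(y)-v(x))\rho(y)\dd y .
\end{equation}
The mean velocity $\bar v$ is conserved. We measure the state of the flock by its amplitude, diameter and variations,
\[
\cA=\max_i|v_i-\bar v|,\qquad \cD=\max_{i,j}|x_i-x_j|,\qquad \cV_p=\frac1{N^2}\sum_{i,j}|v_i-v_j|^p\leq(2\cA)^p .
\]
In \eqref{e:EA} the density has unit mass and compact support, and the maxima are taken over that support.

If $\phi$ is positive, non-increasing and not integrable at infinity, then $\cD$ stays bounded and $\cA$ decays exponentially, with constants independent of $N$; see Cucker and Smale \cite{CS}, Ha and Liu \cite{HL}, and Tadmor and Tan \cite{TT}. Dietert and Shvydkoy \cite{DS} removed the positivity assumption at close range. They require only that $\phi\geq0$ and that, for some $r_0>0$ and some non-increasing $\Phi$,
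\begin{equation}\label{e:fat}
\phi(r)\geq\Phi(r)\quad\text{for }r>r_0,\qquad\int_{r_0}^\infty\Phi(r)\dd r=\infty .
\end{equation}
Their Theorem 1.1 gives $\cV_4\to0$ uniformly in $N$ when $\phi\in C^1([0,\infty))$. It gives $\cV_2\to0$ at an $N$-dependent rate when $\phi$ is allowed to be \emph{singular}, meaning $\phi\in C^1((0,\infty))$ and $\int_0^1\phi=\infty$. For $\phi\sim r^{-\b}$ at infinity, the resulting uniform rate for the velocities is $t^{-(1-\b)/4}$ in $L^4$ if $\b<1$, and $(\ln t)^{-1/4}$ if $\b=1$. No bound on the diameter is obtained. To our knowledge this is still the best result for arbitrary data. Other results on degenerate kernels assume connectivity, as in \cite{MPT}, or a special geometry, as in the recent work of Adeleke and Leslie \cite{AL} on unidirectional flocks.

Exponential decay, uniformly over bounded data, is impossible. If $\phi=0$ on $[0,r_1]$, two agents that leave the same point with opposite velocities of size $r_1/2t$ do not interact before time $t$. The best statement one can hope for is therefore
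\begin{equation}\label{e:best}
\cA(t)\leq C/t,\qquad \cD(t)\leq C,\qquad\text{with $C$ independent of $N$.}
\end{equation}
We show that for a natural class of smooth kernels \eqref{e:best} is true up to a factor $t^\e$, and that both inequalities can fail without this factor. The uniform rates use the condition
\begin{equation}\label{e:reg}
\Phi(r)\geq c\,r^{-q}\quad\text{for $r>r_0$, with some $c>0$ and $0\leq q<2$.}
\end{equation}
It holds for $r^{-\b}$ with $\b\leq1$, for $1/(r\ln r)$, and for the other standard fat tails.

\begin{theorem}[Alignment on $\R^d$]\label{t:main}
Let $\phi\geq0$ satisfy \eqref{e:fat}.
\begin{itemize}
\item[(i)] Let $\phi$ be bounded or singular. Every solution of \eqref{e:CS}, with non-collisional data in the singular case, satisfies
\[
\cD(t)\leq C_N,\qquad\cA(t)\leq C_N/t .
\]
Moreover $\limsup_{t\to\infty}t\cA(t)\leq C_*r_0N$, with an absolute constant $C_*$.
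\item[(ii)] If $\phi$ is bounded, then $\cA(t)\to0$ at a rate independent of $N$. If also \eqref{e:reg} holds, then
\[
\cA(t)\leq Ct^{-2/3},\qquad\cD(t)\leq C(1+t)^{1/3}.
\]
\item[(iii)] Let $\phi$ be bounded, let \eqref{e:reg} hold, and let $\phi^{1/k}$ be Lipschitz for some $k>3$. Then for every $\g<1-1/k$,
\[
\cA(t)\leq Ct^{-\g},\qquad\cD(t)\leq C(1+t)^{1-\g}.
\]
\end{itemize}
The constants $C$ and the rate in {\rm(ii)} depend only on $\phi$, $\Phi$, $\g$ and upper bounds for $\cA(0)$ and $\cD(0)$. The constant $C_N$ depends on $N$ as well. Parts {\rm(ii)} and {\rm(iii)} also hold for strong solutions of \eqref{e:EA}.
\end{theorem}

The usual $C^\infty$ kernels with a zone of indifference satisfy (iii) for every $k$; see Remark~\ref{r:flat}. For them the rate is $t^{-1+\e}$ for every $\e>0$. The next theorem shows that one cannot take $\e=0$, and that the dependence on $N$ is unavoidable for singular kernels.

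\begin{theorem}[Slow alignment on $\R^d$]\label{t:slow}
Let $d\geq3$. Consider the solutions of \eqref{e:CS} with arbitrary $N$ and with $\cD(0)\leq20$, $\cA(0)\leq1$. There is a bounded $\phi\in C^\infty$, equal to $1/r$ for $r\geq10$ and with $\phi^{1/k}$ Lipschitz for every $k\geq1$, such that, over these solutions and all $t>0$,
\begin{itemize}
\item[(i)] $t^2\cV_2(t)$ is unbounded;
\item[(ii)] $\cD(t)$ is unbounded.
\end{itemize}
Furthermore,
\begin{itemize}
\item[(iii)] there are a singular kernel, equal to $1/r$ for $r\geq10$, and a constant $c>0$ such that for every $t$ one of these solutions has $\cV_2(t)\geq c$.
\end{itemize}
\end{theorem}

The proofs of Theorem~\ref{t:main}\,(i) and (ii) use only the symmetry of the weights $a_{ij}(t)=\phi(|x_i-x_j|)$ and their upper and lower bounds. In that generality the exponent $2/3$ and the factor $N$ are both optimal.

\begin{proposition}\label{p:protocol}
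Let $d\geq2$, let $\L,r_0>0$, and let $N\geq16$ be even. There are symmetric weights $0\leq a_{ij}(t)\leq\L$, and a solution of \eqref{e:CS} with $a_{ij}(t)$ in place of $\phi(|x_i-x_j|)$, such that $\cA(0)\leq\L r_0$, $\cD(t)\leq r_0$ for all $t$, and
\[
\cA(t)\geq c\,r_0N/t\qquad\text{for all }t\geq CN^3/\L .
\]
Here $c$ and $C$ are absolute. At $t=CN^3/\L$ the lower bound is of order $r_0\L^{1/3}t^{-2/3}$.
\end{proposition}

We do not use the corrector of \cite{DS}. An agent with speed $U$ leaves the zone of indifference in time of order $r_0/U$, and it is then slowed down by the tail. It can keep its speed only by receiving momentum from faster agents. We bound this transfer by a functional built from the ranks of the velocities, and then run a De Giorgi iteration \cite{DG} on the mass of the fast agents. Functionals of sorted values were used for consensus systems by Hendrickx and Tsitsiklis \cite{HT}, and for $p=1$ the dissipation of $\cV_p$ appears in \cite{DS}. The tail is handled in the spirit of \cite{HL}.

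The lower bounds come from two populations that exchange velocities in counterflow. Hendrickx and Olshevsky \cite{HO} used this mechanism, with prescribed time-dependent weights, to show that a continuum of opinions need not converge. Proposition~\ref{p:protocol} is a planar variant of their example. The main work in Theorem~\ref{t:slow} is to produce such an exchange with one fixed radial kernel.

Two questions remain open. We do not know whether Theorem~\ref{t:slow} holds for $d=2$. For radial kernels that do not satisfy Theorem~\ref{t:main}\,(iii) for every $k$, we do not determine the best uniform exponent. The periodic results of \cite{DS} are not considered here.

\section{Preliminaries}

We write $v_{\a\b}=v_\a-v_\b$, $x_{\a\b}=x_\a-x_\b$, and so on. By Galilean invariance we assume $\bar v=0$.

\subsection{Lagrangian coordinates}
Both systems have the form
\begin{equation}\label{e:Lag}
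\dot x_\a=v_\a,\qquad\dot v_\a=\int_Xa_{\a\b}(t)\,v_{\b\a}\dd m(\b),\qquad a_{\a\b}=\phi(|x_{\a\b}|),
\end{equation}
where the labels $\a$ belong to a probability space $(X,m)$. For \eqref{e:CS}, $m$ is uniform on $\{1,\dots,N\}$. For \eqref{e:EA}, $X=\operatorname{supp}\rho_0$ and $\mathrm dm=\rho_0\dd x$. The kinetic equation with compactly supported data is covered as well. Solutions are absolutely continuous in $t$ for each $\a$, and they are measurable and bounded on each $X\times[0,T]$. In all our cases $a_{\a\b}$ is bounded on bounded time intervals.

Given a solution, consider the scalar linear equation
\begin{equation}\label{e:lin}
\dot p_\a=\int a_{\a\b}(t)\,p_{\b\a}\dd m(\b).
\end{equation}
It is well-posed for bounded measurable data, and it preserves constants and order. For bounded $\xi$, symmetry gives
\begin{equation}\label{e:sym}
\int\xi_\a\dot p_\a\dd m=-\frac12\iint a_{\a\b}\,\xi_{\a\b}\,p_{\a\b}\dd m\dd m .
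\end{equation}
In particular $\int(p-c)_+\dd m$ is non-increasing for every $c$.

From now on $w=v\cdot e$, where $e$ is an arbitrary unit vector. Then $w$ solves \eqref{e:lin} and has mean zero, and $\cA=\sup_{e,\a}w_\a$. Hence $\cA$ is non-increasing, and $\cD(t)\leq\cD(s)+2(t-s)\cA(s)$ for $s\leq t$.

\subsection{Collisions under singular communication}
Before the first collision, solutions of \eqref{e:CS} satisfy $\ddt\cV_1\leq-N^{-3}\sum_{i,j}a_{ij}|v_{ij}|$; see \cite[Section 2]{DS}. So $\int\phi(|x_{ij}|)\,|v_{ij}|\dd t$ is finite. If $\int_0^1\phi=\infty$, this keeps $|x_{ij}|$ away from zero. Non-collisional data therefore produce global solutions, as stated in \cite{DS}.

\subsection{The drag on a fast agent}
Let $F_{\a\b}$ be the indicator of $|x_{\a\b}|>r_0$. If $\cD\leq D$ and $D>r_0$, then $a_{\a\b}\geq\Phi(D)F_{\a\b}$.

\begin{lemma}\label{l:drag}
Let $\tau=8r_0/U$, and suppose that $\cA\leq U$ and $\cD\leq D$ on $J=[t-\tau,t]$, with $D>r_0$. For every $\a$,
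\begin{equation}\label{e:drag}
\int_J\int F_{\a\b}\,(w_{\a\b})_+\dd m(\b)\dd s\geq\int_Jw_\a\dd s-2r_0 .
\end{equation}
If $\eta=\min\{U/2,\,r_0\Phi(D)\}$ and $c\geq U-\eta$, then
\begin{equation}\label{e:push}
(w_\a(t)-c)_+\leq\int_J\one_{w_\a>c}\int a_{\a\b}\,(w_{\b\a})_+\dd m(\b)\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=x_{\a\b}\cdot e$, so that $\dot y=w_{\a\b}$. Then
\[
\int_JF_{\a\b}\,(\dot y)_+\dd s\geq\int_J\one_{|y|>r_0}\,\dot y\dd s\geq\int_J\dot y\dd s-2r_0 .
\]
Integration in $\b$ gives \eqref{e:drag}, because $w$ has mean zero.

Write $\dot w_\a=g_\a-\int a_{\a\b}(w_{\a\b})_+\dd m(\b)$, where $g_\a$ is the inner integral in \eqref{e:push}. If $w_\a\leq c$ at some time in $J$, integrate $\dot w_\a\leq g_\a$ from the last such time. Otherwise $U/2\leq U-\eta<w_\a\leq U$ throughout $J$, and \eqref{e:drag} gives
\[
\int_Jg_\a\dd s\geq-\eta+\Phi(D)\Big(\frac{\tau U}2-2r_0\Big)\geq\eta\geq w_\a(t)-c .\qedhere
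\]
\end{proof}

\section{Alignment on $\R^d$}

\subsection{Bounded kernels and finite flocks}
We first estimate the right side of \eqref{e:push} on average. Exchanges between agents of distant ranks dissipate a functional, and there are few pairs with nearby ranks.

\begin{lemma}\label{l:rank}
Suppose that $w\leq c+\eta$ and $m\{w>c\}\leq\mu$ on a time interval $J$. Let
\[
Q=\int_J\iint_{c<w_\a<w_\b}a_{\a\b}\,w_{\b\a}\dd m\dd m\dd t .
\]
If $\phi\leq\L$, then $Q\leq3\eta\,\mu^{4/3}(\L|J|)^{1/3}$. For $N$ agents and any kernel, $Q\leq N\eta\,\mu^2$.
\end{lemma}

\begin{proof}
Put $u=(w-c)_+$ and
\[
\cL=\mu\int u\dd m-\frac12\iint\min\{u_\a,u_\b\}\dd m\dd m .
\]
Then $0\leq\cL\leq\eta\mu^2$. Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. So for almost every $t$,
\[
\ddt\cL=\int\xi_\a\dot w_\a\dd m,\qquad\xi_\a=(\mu-\sigma_\a)\one_{w_\a>c},\qquad\sigma_\a=m\{w>w_\a\}+\tfrac12m\{w=w_\a\}.
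\]
Since $\sigma_\a\leq\mu$ when $w_\a>c$, the function $\xi_\a$ is non-decreasing in $w_\a$. If $c<w_\a<w_\b$, then $\xi_{\b\a}\geq\frac12\nu_{\a\b}$, where $\nu_{\a\b}=m\{w_\a\leq w\leq w_\b\}$. By \eqref{e:sym},
\begin{equation}\label{e:rank}
\int_J\iint_{c<w_\a<w_\b}a_{\a\b}\,w_{\b\a}\,\nu_{\a\b}\dd m\dd m\dd t\leq2\eta\mu^2 .
\end{equation}
For $N$ agents $\nu_{\a\b}\geq2/N$, which proves the second bound.

For the first, fix $\d>0$. If $w_\a\leq s<w_\b$ and $\nu_{\a\b}\leq\d$, then $m\{w_\a\leq w\leq s\}\leq\d$ and $m\{s<w\leq w_\b\}\leq\d$. For given $s$, these conditions confine each of $\a$ and $\b$ to a set of measure at most $\d$. Writing $w_{\b\a}=\int_c^{c+\eta}\one_{w_\a\leq s<w_\b}\dd s$, we see that the pairs with $\nu_{\a\b}\leq\d$ contribute at most $\L\d^2\eta|J|$ to $Q$. By \eqref{e:rank}, the other pairs contribute at most $2\eta\mu^2/\d$. Take $\d^3=\mu^2/(\L|J|)$.
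\end{proof}

\begin{lemma}\label{l:step}
There is an absolute constant $C_0$ with the following property. Let $\cA(t_0)\leq U$ and $\tau=8r_0/U$. Put
\[
T(U)=C_0\tau\big(1+\sqrt{\L\tau}\big)\quad\text{if }\phi\leq\L,\qquad\text{or}\qquad T(U)=C_0N\tau\quad\text{for $N$ agents.}
\]
If $\cD\leq D$ on $[t_0,t_0+T(U)]$, with $D>r_0$, then
\[
\cA(t_0+T(U))\leq U-\tfrac14\eta,\qquad\eta=\min\{U/2,\,r_0\Phi(D)\}.
\]
\end{lemma}

\begin{proof}
Let $n=384^{3/2}\sqrt{\L\tau}$ in the first case and $n=128N$ in the second. Let $K\geq0$ be the least integer with $32^{-K}\leq1/(4\L\tau)$ in the first case, and with $32^{-K}<1/N$ in the second. Define
\[
c_l=U-\tfrac12\eta-2^{-l-1}\eta,\qquad n_l=\lceil2^{-l}n\rceil,\qquad t_{l+1}=t_l+n_l\tau .
\]
Then $t_K+\tau-t_0\leq(2n+K+1)\tau\leq T(U)$ if $C_0$ is large. We claim that for $0\leq l\leq K$,
\begin{equation}\label{e:DG}
m\{w(t)>c_l\}\leq32^{-l}\qquad\text{for all }t\geq t_l .
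\end{equation}
This is trivial for $l=0$. Assume it for some $l<K$. Apply \eqref{e:push} with $c=c_l$ on each of the $n_l$ windows of length $\tau$ in $[t_l,t_{l+1}]$, integrate in $\a$, and add. Since $\int(w-c_l)_+\dd m$ is non-increasing,
\[
n_l\int(w(t)-c_l)_+\dd m\leq Q\qquad\text{for }t\geq t_{l+1},
\]
where $Q$ is as in Lemma~\ref{l:rank}, with $J=[t_l,t_{l+1}]$ and $\mu=32^{-l}$. As $c_{l+1}-c_l=2^{-l-2}\eta$, we get $m\{w(t)>c_{l+1}\}\leq2^{l+2}Q/(\eta n_l)$. In the two cases this is at most
\[
12\cdot2^l\,32^{-4l/3}(\L\tau)^{1/3}(2^{-l}n)^{-2/3}=32^{-l-1}
\qquad\text{and}\qquad
4^{l+1}32^{-2l}N/n\leq32^{-l-1},
\]
respectively. This proves \eqref{e:DG}.

For $N$ agents the set $\{w(t_K)>c_K\}$ is empty, and we are done. If $\phi\leq\L$, apply \eqref{e:push} once more, on $[t_K,t_K+\tau]$. For every $\a$ it gives
\[
w_\a(t_K+\tau)\leq c_K+\L\tau\,32^{-K}\eta\leq U-\eta/4 .\qedhere
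\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(i)]
Let $E^2=\sum_l|v_l|^2$. Suppose that $\cD>2r_0$, and choose $i,j$ with $|x_{ij}|=\cD$. Every other agent is farther than $r_0$ from $i$ or from $j$. Join it to one such agent, and join $i$ to $j$. On the edges $kl$ of the resulting tree we have $a_{kl}\geq\Phi(\cD)$, and
\[
E^2\leq\sum_l|v_{li}|^2\leq2N\sum_{\text{edges}}|v_{kl}|^2 .
\]
The energy law $\ddt E^2=-\frac1N\sum_{k,l}a_{kl}|v_{kl}|^2$ now gives $\dot E\leq-\Phi(\cD)E/(2N^2)$. Since $|\dot\cD|\leq2E$, and $\dot E\leq0$ always, the functional
\[
E+\frac1{4N^2}\int_{2r_0}^{\max\{\cD,2r_0\}}\Phi(r)\dd r
\]
is non-increasing. By \eqref{e:fat}, $\cD\leq D$ for all time, where $D>r_0$ depends only on $N$, $\Phi$ and the bounds on the data.

Now iterate Lemma~\ref{l:step} with this $D$. After finitely many steps, $U\leq2r_0\Phi(D)$. From then on, each step replaces $U$ by $7U/8$ and takes time $8C_0Nr_0/U$. Summing the geometric series gives both bounds on $\cA$.
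\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(ii)]
Fix $U_0>0$ and $D_0>r_0$ that bound $\cA(0)$ and $\cD(0)$. Let $t_0=0$, and define
\[
t_{j+1}=t_j+T(U_j),\qquad D_{j+1}=D_j+\Delta_j,\qquad U_{j+1}=U_j-\tfrac14\min\{U_j/2,\,r_0\Phi(D_{j+1})\},
\]
where $\Delta_j=2U_jT(U_j)$. By Lemma~\ref{l:step} and induction, $\cA(t_j)\leq U_j$, and $\cD\leq D_j$ on $[0,t_j]$. These sequences do not depend on the solution or on $N$, so all estimates on them are uniform. Note that
\[
c_1U_j^{-1/2}\leq\Delta_j\leq C_1U_j^{-1/2},\qquad T(U_j)\lesssim U_j^{-3/2}.
\]

If $U_j$ were bounded below, we would have $D_j\lesssim j$. Then $\sum\Phi(D_j)=\infty$ by \eqref{e:fat}, and so $\sum(U_j-U_{j+1})=\infty$, which is absurd. Hence $U_j\to0$, and the first assertion follows.

Assume now \eqref{e:reg}. Call step $j$ \emph{full} if $U_{j+1}=7U_j/8$, and \emph{partial} otherwise. Write $D_j=D_0+D_j'+D_j''$, where $D_j'$ and $D_j''$ are the sums of the $\Delta_i$, $i<j$, over the partial and the full steps respectively. Summing a geometric series gives $D''_j\leq C_2U_j^{-1/2}$. In a partial step,
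\[
\sqrt{U_j}-\sqrt{U_{j+1}}\geq\frac{r_0\Phi(D_{j+1})}{8\sqrt{U_j}}\gtrsim\Phi(D_{j+1})\Delta_j ,
\]
and therefore
\begin{equation}\label{e:partial}
\sum_j\Phi(D_{j+1})\,(D'_{j+1}-D_j')<\infty .
\end{equation}

Choose $M\geq\max\{C_1,4C_2\}$ so large that $(M+C_1)\sqrt{7/8}\leq M$. We claim that
\begin{equation}\label{e:good}
D_j\leq MU_j^{-1/2}
\end{equation}
for infinitely many $j$. Otherwise, since $D_j\to\infty$, we have $D_{j+1}\leq2D_j\leq4D_j'$ for all large $j$. Then $D_j'\to\infty$, and the sum in \eqref{e:partial} dominates a tail of $\int\Phi(4r)\dd r=\infty$. This is a contradiction.

Take a large $j$ that satisfies \eqref{e:good}. Then $D_{j+1}\leq(M+C_1)U_j^{-1/2}$, so $\Phi(D_{j+1})\gtrsim U_j^{q/2}$. Since $q<2$ and $U_j$ is small, step $j$ is full. By the choice of $M$, \eqref{e:good} then holds for $j+1$. Thus all later steps are full, and $t_{j+1}\lesssim U_j^{-3/2}$. This gives $\cA(t)\lesssim t^{-2/3}$, and the bound on $\cD$ follows by integration.
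\end{proof}

\subsection{Smooth kernels}
When $\phi^{1/k}$ is Lipschitz, the weights cannot be switched on and off quickly. This allows a faster step. We may assume $2/3\leq\g<1-1/k$.

\begin{lemma}\label{l:smooth}
Under the assumptions of Theorem~\ref{t:main}\,{\rm(iii)}, there are $U_*>0$, $\theta\in(0,1)$ and $K\in\mathbb N$, depending only on $\phi$, $r_0$, $k$, $\g$, with the following property. Let $\cA(t_0)\leq U\leq U_*$, $\tau=8r_0/U$ and $T=\tau^{1/\g}$. Suppose that $\cD\leq D$ on $[t_0,t_0+(K+1)T]$, where $D>r_0$ and $r_0\Phi(D)\geq U$. Then
\[
\cA(t_0+(K+1)T)\leq(1-\theta)U .
\]
\end{lemma}

\begin{proof}
Let $\sigma=1/24$, let $(1-\sigma)U\leq c<U$, and define $c'$ by $U-c'=\frac\sigma2(U-c)$. We claim that if $m\{w(s)>c\}\leq\mu$ for some $s\in[t_0,t_0+KT]$, then
\begin{equation}\label{e:gain}
m\{w(s')>c'\}\leq C\tau\,T^{1/k-1}\mu\qquad\text{for some }s'\in[s,s+T].
\end{equation}

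Let $p$ solve \eqref{e:lin} with $p(s)=\one_{w(s)>c}$. By comparison, $0\leq p\leq1$ and
\begin{equation}\label{e:comp}
U\big(1-\sigma-2(1-p)\big)\leq w\leq c+(U-c)p
\end{equation}
for all later times. Put $\cI=\frac12\iint a_{\a\b}\,p_{\a\b}^2\dd m\dd m$, and let $\|\cdot\|$ be the norm of $L^2(m)$. From $\ddt\|p\|^2=-2\cI$ we get $\|p\|^2\leq\mu$ and $\int_s^\infty\cI\dd t\leq\mu/2$. Since $\phi^{1/k}$ is Lipschitz,
\[
|\dot a_{\a\b}|\leq CUa_{\a\b}^{1-1/k}\leq CUT^{1/k}\big(a_{\a\b}+1/T\big).
\]
Consequently
\[
\ddt\cI=-2\|\dot p\|^2+\frac12\iint\dot a_{\a\b}\,p_{\a\b}^2\dd m\dd m\leq-2\|\dot p\|^2+CUT^{1/k}\big(\cI+\mu/T\big).
\]
At some time in $[s,s+T/2]$ we have $\cI\leq\mu/T$. Integrating from that time gives
\[
\int_{s+T/2}^{s+T}\big(\tau\|\dot p\|^2+\cI\big)\dd t\leq CT^{1/k}\mu .
\]
For small $U_*$ we have $T\geq4\tau$. So there is a window $J=[s'-\tau,s']\subset[s+T/2,s+T]$ with
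\begin{equation}\label{e:window}
\int_J\big(\tau\|\dot p\|^2+\cI\big)\dd t\leq C\tau\,T^{1/k-1}\mu .
\end{equation}

Suppose that $w_\a(s')>c'$. Then $p_\a(s')>1-\sigma/2$ by \eqref{e:comp}. If $p_\a<1-\sigma$ somewhere in $J$, then $\tau\int_J|\dot p_\a|^2\dd t\geq\sigma^2/4$. Otherwise \eqref{e:comp} shows that, throughout $J$,
\[
w_\a\geq(1-3\sigma)U,\qquad(w_{\a\b})_+\leq U-w_\b\leq U\big(3\sigma+2|p_{\a\b}|\big).
\]
Inserting these bounds into \eqref{e:drag}, where $2r_0=\tau U/4$, we obtain $\int_J\int F_{\a\b}|p_{\a\b}|\dd m(\b)\dd t\geq\tau/4$. Since $a_{\a\b}\geq8F_{\a\b}/\tau$, the Cauchy-Schwarz inequality gives $\int_J\int a_{\a\b}\,p_{\a\b}^2\dd m(\b)\dd t\geq1/2$. In either case $\a$ contributes at least a fixed amount to the left side of \eqref{e:window}. Chebyshev's inequality proves \eqref{e:gain}.

The factor in \eqref{e:gain} is $C\tau^{-\d}$, with $\d=(1-1/k)/\g-1>0$. Let $K=\lceil2/\d\rceil$ and $\L=\sup\phi$. Apply \eqref{e:gain} $K$ times, starting from $s=t_0$, $c=(1-\sigma)U$ and $\mu=1$. If $U_*$ is small, we reach a time $s_K\leq t_0+KT$ and the level $c_K=U-\sigma(\sigma/2)^KU$ with $m\{w(s_K)>c_K\}\leq1/(2\L\tau)$. Hence
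\[
\int(w(t)-c_K)_+\dd m\leq\frac{U-c_K}{2\L\tau}\qquad\text{for }t\geq s_K .
\]
Now \eqref{e:push}, in which $\eta=U/2$, gives $w(s_K+\tau)\leq c_K+\frac12(U-c_K)$. So we may take $\theta=(\sigma/2)^{K+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}\,(iii)]
Start from the values $t_j$, $U_j$, $D_j$ of the previous proof, with $j$ large, and iterate Lemma~\ref{l:smooth}. Each step replaces $U$ by $(1-\theta)U$. It adds $O(U^{-1/\g})$ to the time and $O(U^{1-1/\g})=O(U^{-1/2})$ to the diameter. Together with \eqref{e:good}, this shows that $D\leq CU^{-1/2}$ in every step, with $C$ independent of $j$. By \eqref{e:reg}, the hypothesis $r_0\Phi(D)\geq U$ then holds in every step once $j$ is large. Summing the times gives $\cA(t)\lesssim t^{-\g}$, and the bound on $\cD$ follows by integration.
\end{proof}

\begin{remark}\label{r:flat}
Let $\phi\in C^\infty$ be bounded, zero on $[0,r_1]$, non-decreasing near $r_1$ and positive beyond $r_1$, with $|\phi'|\lesssim\phi$ at infinity. Then $\phi^{1/k}$ is Lipschitz for every $k$. Indeed, for integer $k$ and $r$ near $r_1$, the interpolation inequality on $[r-h,r]$ gives $|\phi'(r)|\lesssim\phi(r)/h+h^{k-1}$, and we take $h=\phi(r)^{1/k}$.
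\end{remark}

\section{Slow alignment on $\R^d$}

\subsection{A velocity exchanger}
Identify $\R^2$ with $\mathbb C$. For $n\geq8$ and $V>0$, put
\[
\zeta=e^{i\pi/n},\qquad\kappa=\frac{\cos(2\pi/n)}{\cos(\pi/n)},\qquad\vartheta=\frac{\tan(\pi/n)}{\tan(2\pi/n)}\in\Big(\frac13,\frac12\Big),\qquad T_s=\sum_{0\leq l<s}\kappa^{-l}.
\]
Note that $1-\kappa$ is comparable to $n^{-2}$. Consider $2n$ bodies $A_j$, $B_j$ of equal mass, indexed by $j$ modulo $n$. In \emph{state} $s$ their velocities are
\begin{equation}\label{e:state}
A_j:\ V\kappa^s\zeta^{2j+s},\qquad\qquad B_j:\ V\kappa^s\zeta^{2j-s}.
\end{equation}
Pair $A_j$ with $B_{j+s+2}$, and let $\omega=\zeta^{2j+s+2}$. The velocities of this pair are $V\kappa^s\omega\zeta^{\mp2}$ in state $s$, and $V\kappa^{s+1}\omega\zeta^{\mp1}$ in state $s+1$. So their sum is unchanged, while their difference, which is parallel to $i\omega$, is multiplied by $\vartheta$. Thus state $s+1$ arises from state $s$ by $n$ disjoint partial alignments, which we call \emph{events}. The two populations turn in opposite directions, and they lose only a fraction of order $1/n$ of their speed per revolution.

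\begin{proof}[Proof of Proposition~\ref{p:protocol}]
Let $N=2n$, and start all agents at the origin in state $0$. On $[T_s,T_{s+1})$, give each of the pairs above the weight $n\kappa^s\ln(1/\vartheta)\leq2n$, and give all other pairs weight zero. Then the flock is in state $s$ at time $T_s$.

The displacement of an agent during $[T_s,T_{s+1}]$ is $\zeta^{\pm s}$ times its displacement during $[0,1]$. Partial sums of $\zeta^{s}$ have modulus at most $n$, so $\cD\leq4nV$ for all time. For $s\geq n^2$ and $t\in[T_s,T_{s+1}]$,
\[
t\cA(t)\geq V\kappa^{s+1}T_s=V\kappa^2\,\frac{1-\kappa^s}{1-\kappa}\gtrsim Vn^2 .
\]
Also $T_{n^2}\lesssim n^2$. Take $V=r_0/4n$, and multiply the weights and velocities by $\L/2n$, rescaling time accordingly. This does not change the positions or the product $t\cA$.
\end{proof}

\subsection{Realization by a radial kernel}
We now replace each body by a nearly rigid group of agents, consisting of one \emph{hub} and one \emph{feeler} for each of its events. An event will take place when two feelers pass each other. Write points of $\R^3$ as $(z,y)\in\mathbb C\times\R$. The heights $y$ are constant in time. They allow a radial kernel to distinguish the agents.

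Fix $n\geq8$, a positive multiple $S$ of $2n$, and numbers $L\in[1,1.1]$ and $h>0$ with $nh\leq1/100$. Let $V=\sqrt h/8n$. For $0\leq j<n$, place the agents on four floors, at the following heights:
\[
\begin{array}{c|c|c|c}
\text{hub of }A_j&\text{feelers of }A_j&\text{feelers of }B_j&\text{hub of }B_j\\\hline
-2L+jh&jh&L+jh&3L+jh
\end{array}
\]
Each body has $S$ feelers, so $N=2n(S+1)$.

The \emph{ideal motion} on $[0,T_{S+1}]$ is defined as follows. The bodies are in state $s$ during $(T_s,T_{s+1})$, and their positions satisfy
\[
Z_{A_j}(T_s)=\frac{V\zeta^{2j+s}}{\zeta-1},\qquad Z_{B_j}(T_s)=\frac{V\zeta^{2j-s}}{\zeta^{-1}-1}.
\]
They run along regular $2n$-gons of side $V$ centered at $0$, the $A_j$ counterclockwise and the $B_j$ clockwise. The hub of body $b$ is at $Z_b(t)$. Its feelers are at $Z_b(t)-Z_b(T_{s+1})$, for $0\leq s<S$. All these points lie in the disc $|z|\leq nV=\sqrt h/8$.

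Let $W_l=[lL-nh,\,lL+nh]$. If all agents satisfy $|z|\leq\sqrt h/4$, then two agents on the same floor are within distance $1/2$. Two agents on different floors, with height difference $H$, are at a distance
\begin{equation}\label{e:dist}
r\in[H,\,H+h/4]\subset W_1\cup W_2\cup W_3\cup W_5 .
\end{equation}

\begin{proposition}\label{p:real}
For every $\d>0$ there is a kernel $\psi\geq0$ supported in $W_1\cup W_2$, with $\int\psi\geq1$ and $\psi^{1/k}\in C^\infty$ for all $k\geq1$, for which the following holds. The system \eqref{e:CS} with kernel $\psi$ has a solution on $[0,T_{S+1}]$ with the heights above, with $\cA(0)=V$, with $|z_p|\leq\sqrt h/4$ for all agents $p$, and without collisions. Its positions are within $\d$ of the ideal ones uniformly, and its velocities are within $\d$ of the ideal ones in $L^1(0,T_{S+1})$.
\end{proposition}

\begin{proof}
\emph{Step 1: general position.} Move each event $e$ from its ideal time $T_{s+1}$ to a nearby time $t_e$. Keep the initial positions and the velocity jumps, and still denote the paths of the bodies by $Z_b$. We claim that for almost every choice of the times, the following holds for each event $e$: if $e$ involves $A$ and $B$, then $Y=Z_A-Z_B$ takes the value $Y(t_e)$ only at $t=t_e$.

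Consider $t>t_e$. Until the next event of $A$ or $B$, the path $Y$ has a constant velocity $u\neq0$ parallel to $i\omega$, so it does not return. Let $e'$ be the next event of $A$. It does not involve $B$, and the jump $I$ in the velocity of $A$ at $e'$ is parallel to $i\omega\zeta$. For $t\geq t_{e'}$,
\[
Y(t)-Y(t_e)=\Gamma(t)-t_e\,u-t_{e'}I ,
\]
where $\Gamma$ is a Lipschitz curve that depends only on the other event times. The vectors $u$ and $I$ are linearly independent over $\R$, and $\Gamma$ has zero area. So for almost every $(t_e,t_{e'})$ the right side never vanishes. The same argument applies after the next event of $B$, whose jump is parallel to $i\omega\zeta^{-1}$. Times $t<t_e$ are treated symmetrically. This proves the claim.

Next choose a point $P_e\in\mathbb C$ near $0$ for each event. Put the feeler of $b$ that belongs to $e$ at $Z_b(t)-Z_b(t_e)+P_e$, and the hub at $Z_b(t)$. Two feelers that belong to different events $e,f$ can have the same planar position only if $P_e-P_f$ lies on a certain Lipschitz curve. So for almost every choice of the points this never happens. By the claim, the two feelers of $e$ have the same planar position only at time $t_e$. The resulting motion is as close to the ideal one as we wish.

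\emph{Step 2: rigid bodies.} Let $\chi(s)=\exp(-1/(1-4s^2))$ for $|s|<1/2$, and $\chi(s)=0$ otherwise. For $\e^2<h$ and a constant $K$, set
\[
\psi_\e(r)=N(S+1)\,\frac K\e\sum_{|l|<n}\chi\Big(\frac{r^2-(L+lh)^2}{\e^2}\Big).
\]
The terms have disjoint supports inside $W_1$. By \eqref{e:dist}, $\psi_\e$ acts only between a feeler $p$ of some $A_j$ and a feeler $q$ of some $B_{j'}$. For such a pair it equals $N(S+1)\frac K\e\chi(|z_{pq}|^2/\e^2)$. If the bodies are rigid, with $z_p=Z_b+o_p$ for $p\in b$ and constant offsets $o_p$, the equations of motion are
\begin{equation}\label{e:rigid}
\ddot Z_b=\sum_{b'}\sum_{p,q}\frac K\e\,\chi\Big(\frac{|z_{pq}|^2}{\e^2}\Big)(\dot Z_{b'}-\dot Z_b).
\end{equation}
Here $b'$ runs over the bodies of the other type, and $p$, $q$ run over the feelers of $b$, $b'$.

When one pair of feelers passes in isolation, the sum of the two velocities is conserved and $z_{pq}$ moves monotonically along a line. If that line is at distance $\e\lambda$ from the origin, the relative speed drops by $2K\int_\R\chi(\lambda^2+s^2)\dd s$, provided this is less than the incoming speed. Fix $K$ so that this quantity is at least $2V$ for $\lambda=0$. By continuity, for each event there is a $\lambda$ for which the relative velocity is multiplied exactly by $\vartheta$. The passage through the disc $|z_{pq}|\leq\e$ then lasts a time $O(\e)$.

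Replace each jump of Step 1 by such a passage, beginning at $t_e$. The velocities between passages are unchanged, and the paths change by $O(\e)$. Adjust the offset of the $B$-feeler of each event by $O(\e)$, so that $z_{pq}(t_e)$ is the required point of entry into the disc. On a fixed neighborhood of $t_e$ this pair moves monotonically along a line, so there it is in the disc only during its passage. By Step 1 and compactness, for small $\e$ there are no other encounters within distance $\e$. We have thus obtained an exact solution of \eqref{e:rigid}. Fix $\e$ so small that it is still close to the ideal motion.

\emph{Step 3: bonds.} Let
\[
\psi(r)=\psi_\e(r)+M\chi\Big(\frac{r-2L}h\Big).
\]
By \eqref{e:dist}, the second term is at least $M\chi(1/4)$ between a feeler and its own hub, and it vanishes for all other pairs. Solve \eqref{e:CS} with kernel $\psi$, using the initial data of the rigid solution and zero vertical velocities. The heights stay constant, and the speeds stay at most $V$.

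As long as $|z_p|\leq\sqrt h/4$ for all $p$, the energy law shows that each feeler's velocity differs from that of its hub by $O(M^{-1/2})$ in $L^2(\mathrm dt)$. Hence the offsets change by $O(M^{-1/2})$. The bond forces cancel in the mean velocity of each body. So the mean velocities solve the smooth system \eqref{e:rigid} up to an error $O(M^{-1/2})$ in $L^1(\mathrm dt)$. By Gr\"onwall's inequality and a continuity argument, for large $M$ the solution satisfies $|z_p|\leq\sqrt h/4$ on all of $[0,T_{S+1}]$, and it converges to the rigid solution as $M\to\infty$.

There are no collisions for large $M$, because the feelers of one body have distinct offsets and all other pairs have different heights. The bumps in $\psi$ have disjoint supports, so all roots of $\psi$ are smooth. Finally, $\int\psi\geq1$ for large $M$.
\end{proof}

\subsection{Construction of the kernels}
It suffices to treat $d=3$. If $x(t)$ solves \eqref{e:CS} with kernel $\psi$, then $\sigma x(\lambda t/\sigma)$ solves it with kernel $\frac\lambda\sigma\psi(\cdot/\sigma)$. Let $\phi_\infty\geq0$ vanish on $[0,9]$, equal $1/r$ for $r\geq10$, and have smooth roots of all orders.

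For $l\geq5$ let $L_l=1+2^{-l}$. Below we choose parameters $n_l$, $h_l$, $S_l$, $\d_l$ with $n_lh_l\leq2^{-l-2}$. Then the windows $W_1$, $W_2$ for different $l$ are disjoint. Let $\psi_l$ be given by Proposition~\ref{p:real}, and define
\[
\phi=\phi_\infty+\sum_{l\geq5}\lambda_l\psi_l .
\]
Choose $\lambda_l\in(0,1]$ so small that $\|(\lambda_l\psi_l)^{1/k}\|_{C^l}\leq2^{-l}$ for the integers $1\leq k\leq l$. The supports are disjoint, so $\phi$ is smooth and bounded, and all its roots are Lipschitz. By \eqref{e:dist}, the $l$-th flock feels only the term $\lambda_l\psi_l$. After slowing down by the factor $\lambda_l$, it solves \eqref{e:CS} with kernel $\phi$. We use even $l$ for part (i) and odd $l$ for part (ii).

\begin{proof}[Proof of Theorem~\ref{t:slow}\,(i)]
Take $h=n^{-3/2}$ and $S=2n^2$, so that $\kappa^S\gtrsim1$. For small $\d$ there is a time $t\in[T_S,T_{S+1}]$ at which all velocities are within $\kappa^SV/10$ of state $S$. At that time
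\begin{equation}\label{e:late}
\cV_2(t)\gtrsim V^2,\qquad tV\geq n^2V=n^{1/4}/8 .
\end{equation}
Thus $t^2\cV_2(t)\gtrsim n^{1/2}$. This product is unchanged by slowing down, and we let $n=n_l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}\,(ii)]
Fix $R=l$. Take the $l$-th flock translated by $3i$, together with its mirror image under $z\mapsto\bar z$. The distances between the two copies lie in $[5,9]$, so the copies do not interact. Halving the masses only slows their motion by a factor of two.

Add a test agent of zero mass, initially at rest at $(z,y)=(0,-15)$. By symmetry it stays at a point $(X(t),-15)$ with $X$ real. Its distance to every other agent exceeds $10$. Write $z_p=z_p^1+iz_p^2$ for the positions before translation. Then
\[
\ddot X=\frac1N\sum_p\frac{\dot z_p^1-\dot X}{\sqrt{(X-z_p^1)^2+\ell_p^2}},\qquad\ell_p=\ell(z_p^2,y_p),\qquad\ell(s,y)^2=(3+s)^2+(15+y)^2 .
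\]
Let $G(x,s,y)=\partial_s\operatorname{arsinh}(x/\ell(s,y))$. The equation for $X$ becomes
\begin{equation}\label{e:drift}
\ddt\Big[\dot X+\frac1N\sum_p\operatorname{arsinh}\frac{X-z_p^1}{\ell_p}\Big]=\frac1N\sum_pG(X-z_p^1,z_p^2,y_p)\,\dot z_p^2 .
\end{equation}
Suppose that $|X|\leq R$ throughout the motion. Since $|\dot X|\leq1$, the bracket is then bounded by a constant $C_R$. The time integral of the right side is invariant under a change of clock, so we may compute it in the time variable of Proposition~\ref{p:real}.

We first evaluate the right side on the ideal motion, for an arbitrary $|X|\leq R$. Let $\mathsf v(t)$ be the common speed of the bodies. Let $\varrho$ be the inradius of the polygons, which is comparable to $nV$ and hence to $\sqrt h$. On a floor with base height $y^0\in\{-2L,0,L,3L\}$,
\[
G(X-z_p^1,z_p^2,y_p)=G-z_p^1\,\partial_xG+z_p^2\,\partial_sG+O_R(nh).
\]
On the right, $G$ and its derivatives are evaluated at $(X,0,y^0)$, and
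\[
-\partial_xG=3\big(X^2+9+(15+y^0)^2\big)^{-3/2}=:g(X,y^0).
\]
The offsets of the feelers of each body have mean zero, because $2n$ divides $S$. The bodies of one type have paths $Z_j=\zeta^{2j}Z_0$. Denoting the average over $j$ by $\langle\cdot\rangle$, we have
\[
\langle\dot Z_j^2\rangle=0,\qquad\langle Z_j^1\dot Z_j^2\rangle=\tfrac12\operatorname{Im}(\bar Z_0\dot Z_0)=\pm\tfrac12\varrho\,\mathsf v,\qquad|\langle Z_j^2\dot Z_j^2\rangle|=\tfrac12|\operatorname{Re}(\bar Z_0\dot Z_0)|\leq\tfrac14V\mathsf v .
\]
Here the superscripts denote components, and the sign is plus for type $A$ and minus for type $B$. The average over this floor of the summand in \eqref{e:drift} is therefore
\[
\tfrac12\varrho\,\mathsf v\,\Big(\pm g(X,y^0)+O_R\big(1/n+n\sqrt h\big)\Big).
\]

Each floor of type $A$ lies below the corresponding floor of type $B$, which has the same mass. So $g(X,0)-g(X,L)$ and $g(X,-2L)-g(X,3L)$ are bounded below by a positive constant that depends only on $R$. Choose $n$ large and then $h$ small. The right side of \eqref{e:drift} is then at least $c_R\,\varrho\,\mathsf v$, with $c_R>0$ independent of $S$. Its time integral is at least $c_R\,\varrho\,VS$, which exceeds $2C_R+1$ for large $S$.

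Finally choose $\d$ so small that the actual motion changes this integral by less than $1$, for every function $X$ with $|X|\leq R$. This contradicts \eqref{e:drift}. Hence $|X|>R$ at some time, and then $\cD>R-1$.

To obtain agents of equal mass, replace each agent other than the test agent by many coincident copies. As the number of copies grows, the solution converges on bounded time intervals to the one above. It satisfies $\cD(0)\leq20$ and $\cA(0)\leq1$, and $R=l$ is arbitrarily large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:slow}\,(iii)]
We use the flocks of part (i), now with $L=1$, and shrink them instead of slowing them down. Let $\sigma_1=1$. Given $\sigma_l$, choose $n_l\geq10^4$ with $\sigma_ln_l^{1/4}\geq8l$, and let $\psi_l$ and $V_l$ be the corresponding kernel and speed. On the time interval of Proposition~\ref{p:real}, the distances in this flock lie in some interval $[\rho_l,6]$ with $0<\rho_l\leq1$. Put $\sigma_{l+1}=\sigma_l\rho_l/10$, and define
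\[
\phi(r)=\phi_\infty(r)+\sum_{l\geq1}\frac1{\sigma_lV_l}\,\psi_l\Big(\frac r{\sigma_l}\Big).
\]
This kernel is smooth on $(0,\infty)$, and $\int_0^1\phi=\infty$ because $\int\psi_l\geq1\geq V_l$. Rescale the $l$-th flock with $\sigma=\sigma_l$ and $\lambda=1/V_l$. It feels only the $l$-th term, and it has $\cA(0)=1$ and $\cD(0)\leq6$. By \eqref{e:late}, $\cV_2\geq c$ at some time $t\geq\sigma_ln_l^{1/4}/8\geq l$, with $c$ absolute. Since $\cV_2$ is non-increasing, the same bound holds at all earlier times.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} J.~O. Adeleke and T.~M. Leslie, \emph{Unidirectional entropic solutions of the pressureless Euler alignment system}, arXiv:2606.11159.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{DG} E. De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) 3 (1957), 25--43.

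\bibitem{DS} H. Dietert and R. Shvydkoy, \emph{On Cucker-Smale dynamical systems with degenerate communication}, Anal. Appl. 19 (2021); arXiv:1903.00094.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker-Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

\bibitem{HO} J.~M. Hendrickx and A. Olshevsky, \emph{On symmetric continuum opinion dynamics}, SIAM J. Control Optim. 54 (2016); arXiv:1311.0355.

\bibitem{HT} J.~M. Hendrickx and J.~N. Tsitsiklis, \emph{Convergence of type-symmetric and cut-balanced consensus seeking systems}, IEEE Trans. Automat. Control 58 (2013), 214--218.

\bibitem{MPT} J. Morales, J. Peszek and E. Tadmor, \emph{Flocking with short-range interactions}, J. Stat. Phys. 176 (2019); arXiv:1812.03567.

\bibitem{TT} E. Tadmor and C. Tan, \emph{Critical thresholds in flocking hydrodynamics with non-local alignment}, Philos. Trans. R. Soc. A 372 (2014), 20130401.

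\end{thebibliography}

\end{document}
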